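\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tn}[1]{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}

\begin{document}

\title{Existence and Uniqueness of the Motion by Curvature\\
of Networks via the Fermat Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of G\"o{\ss}wein, Menzel and Pluda
that a regular network in $\R^n$ of class $W^{2-2/p}_p$, $p>3$, has a geometrically
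unique maximal evolution by curvature, which is smooth for positive times.
Near each junction we use the Fermat point of the three curves as a new unknown.
This turns the nonlinear angle condition exactly into a homogeneous Neumann condition.
As a consequence, the only parabolic theory needed is the $L_p$--estimate for the
scalar heat equation on an interval.
\end{abstract}

\section{Introduction}

The motion by curvature of networks is the gradient flow of the length for finite
unions of curves joined at their ends. Weak solutions go back to Brakke~\cite{Brakke}.
Strong solutions were constructed by Bronsard and Reitich~\cite{BR} for initial data
of class $C^{2+\alpha}$ satisfying a compatibility condition, and their long time
behaviour was studied by Mantegazza, Novaga and Tortorelli~\cite{MNT}. These two works
concern \emph{regular} networks, whose curves meet in threes at angles of $120$ degrees.
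For other initial networks see~\cite{INS,LMPS}, and for a general account the
monograph~\cite{MNPS}.

G\"o{\ss}wein, Menzel and Pluda~\cite[Theorem~1.1]{GMP} obtained well-posedness in a
class of regular networks that contains all those of class $C^2$. Our purpose is to
give a simpler proof of their result.

\begin{thm}[Existence, uniqueness and smoothness]\label{main}
Let $p\in(3,\infty)$. Every regular network $\Net_0$ in $\R^n$ of class $W^{2-2/p}_p$
is the initial datum of a geometrically unique maximal solution
$(\Net(t))_{t\in[0,T_{\max})}$ to the motion by curvature. This solution has a
parametrisation whose curves belong to
\[
W^1_p\big((0,T);L_p((0,1);\R^n)\big)\cap L_p\big((0,T);W^2_p((0,1);\R^n)\big)
\]
for every $T<T_{\max}$. Its parametrisation with constant speed is smooth on
$(0,T_{\max})\times[0,1]$.
\end{thm}

The main difficulty is the boundary condition at a junction,
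\begin{equation}\label{junction}
\gamma^1=\gamma^2=\gamma^3\,,\qquad
\sum_{i=1}^3\frac{\gamma^i_x}{|\gamma^i_x|}=0\qquad\text{at }x=0\,,
\end{equation}
which couples the curves and is nonlinear in the first derivatives. In~\cite{GMP} it is
linearised, the Lopatinskii--Shapiro condition is checked, and Solonnikov's theory of
parabolic systems is applied. The remainder is estimated in fractional Sobolev spaces on
the boundary. Smoothness then requires a second linearisation, a parametrisation of the
set of functions satisfying~\eqref{junction}, and a bootstrap in parabolic H\"older
spaces. The same existence scheme is followed in~\cite[Section~3]{MNPS} and, for flows
of higher order, in the recent paper~\cite{BP}.

We remove the difficulty by a change of unknown. Let $w(x)$ be the \emph{Fermat point}
of the triangle $\gamma^1(x),\gamma^2(x),\gamma^3(x)$, that is, the point that minimises
the sum of the distances to the vertices. The Fermat point commutes with translations
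and dilations, so $w_x(0)$ is the Fermat point of
$\gamma^1_x(0),\gamma^2_x(0),\gamma^3_x(0)$. The angle condition says that this point is
the origin. Hence~\eqref{junction} becomes
\[
w_x=0\,,\qquad \gamma^2-\gamma^1=0\,,\qquad\gamma^3-\gamma^1=0\qquad\text{at }x=0\,.
\]
The triangle collapses at $x=0$, but the resulting singularity is controlled by Hardy's
inequality. We are left with a perturbation of uncoupled heat equations with Dirichlet or
Neumann conditions, and one contraction argument, depending on a parameter, gives both
existence and smoothness. No theory of parabolic systems, boundary trace spaces or
Schauder estimates enter. The change of unknown is local, so networks of any topology
are treated at once.

\smallskip

The other ingredients are borrowed. The tangential velocity is that of~\cite{BR,MNT}, an
instance of DeTurck's trick~\cite{DeTurck}. The reduction of geometric uniqueness to a
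linear equation for a reparametrisation is taken from~\cite[Section~3.3]{GMP}.
Regularity in time comes from Angenent's parameter trick~\cite{Angenent} and is converted
into regularity in space by the equation, two steps that also occur
in~\cite[Section~4]{GMP}. Taking sums and differences is a familiar way to decouple
\emph{linearised} junction conditions (compare the regularity theory in~\cite{SW}), and
the Fermat point is well known as the \emph{equilibrium} position of a junction (see for
instance~\cite{ELM}). We are not aware of an earlier use of it as an unknown for the flow.

\smallskip

Our existence time is uniform on bounded sets of data. Thus the argument
of~\cite[Theorem~1.2]{GMP} for the following result, first proved in the plane
in~\cite[Theorem~3.18]{MNT}, remains available.

\begin{thm}[Long time behaviour]\label{long}
Suppose that $T_{\max}<\infty$ in Theorem~\ref{main}. Then, as $t\nearrow T_{\max}$,
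the length of some curve has inferior limit zero or the $L_2$--norm of the curvature
is unbounded.
\end{thm}

Section~\ref{sec:prel} contains the definitions and the classical facts that we use.
The change of unknown, local existence and local uniqueness are in
Section~\ref{sec:ex}. In Section~\ref{sec:smooth} we prove smoothness and complete the
proof of Theorem~\ref{main}. Theorem~\ref{long} is deduced in Section~\ref{sec:long}.

\section{Networks and their Motion by Curvature}\label{sec:prel}

\subsection{Function spaces and the heat equation}

Fix $n\ge2$ and $p\in(3,\infty)$, and let $\beta:=\frac12-\frac{3}{2p}>0$. On an interval
$(0,\ell)$ the space $X:=W^{2-2/p}_p$ is defined by the norm
$\|f\|_X:=\|f\|_{W^1_p}+[f_x]$, where
\[
[h]^p:=\int_0^\ell\!\!\int_0^\ell\frac{|h(x)-h(y)|^p}{|x-y|^{p-1}}\dd x\dd y\,.
\]
The space $\E_T:=W^1_p((0,T);L_p)\cap L_p((0,T);W^2_p)$ consists of the functions $u$ on
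$(0,T)\times(0,\ell)$ with $u,u_t,u_x,u_{xx}\in L_p$. We use the same symbols for finite
families of vector-valued functions, each defined on its own interval. There are
continuous embeddings
\begin{equation}\label{emb}
X\hookrightarrow C^{1+2\beta}\,,\qquad
\E_T\hookrightarrow C([0,T];X)\,,\qquad \E_T\hookrightarrow C^\beta([0,T];C^1)\,,
\end{equation}
see \cite[Theorem~4.6.1]{Triebel}, \cite[Theorem~III.4.10.2]{Amann} and
\cite[Lemma~II.3.3]{LSU}, respectively. Therefore
\[
\tn{u}_T:=\|u_t\|_{L_p}+\|u_{xx}\|_{L_p}+\|u(0)\|_{C^1}
+\sup_{0<t\le T}t^{-\beta}\|u(t)-u(0)\|_{C^1}
\]
is an equivalent norm on $\E_T$. It is nondecreasing in $T$, and it dominates
$\sup_t\|u(t)\|_{C^1}$ if $T\le1$.

\begin{thm}[$L_p$--estimate for the heat equation]\label{heat}
Let $\Lambda^{-1}\le\ell\le\Lambda$ and $T\le1$, and let $u_0\in X$ and
$f\in L_p((0,T)\times(0,\ell))$ be real-valued. At each end $x_0\in\{0,\ell\}$ prescribe
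either $u(t,x_0)=u_0(x_0)$ or $u_x(t,x_0)=0$, and in the second case assume
$u_0'(x_0)=0$. Then the problem $u_t-u_{xx}=f$, $u(0)=u_0$ has a unique solution
$u\in\E_T$, and
\[
\tn{u}_T\le C(p,\Lambda)\big(\|f\|_{L_p}+\|u_0\|_X\big)\,.
\]
\end{thm}

For $T=\ell=1$ this is classical, see \cite[Chapter~IV, \S9]{LSU} or
\cite[Section~6.3]{PS}. (If the two conditions differ, subtract the boundary value and
reflect oddly at the Dirichlet end.) The uniformity in $T$ and $\ell$ follows by
extending $f$ by zero and by scaling.

\subsection{Solutions to the motion by curvature}

Fix a finite connected graph all of whose vertices have order one (\emph{endpoints}) or
three (\emph{junctions}). Loops and multiple edges are allowed.

\begin{defn}[Regular networks]
A \emph{parametrisation} is a family $\gamma=(\gamma^i)$ of curves
$\gamma^i\in C^1([0,\ell^i];\R^n)$ with nowhere vanishing derivative, one for each edge,
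such that ends belonging to the same vertex coincide. Two parametrisations describe the
same \emph{network} if they differ by increasing $C^1$--diffeomorphisms of the intervals.
A network is \emph{of class $W^{2-2/p}_p$} if it has a parametrisation in $X$, and
\emph{regular} if~\eqref{junction} holds at every junction.
\end{defn}

Here and below, when working near a junction we label the three incident ends by $1,2,3$
and measure the parameter $x$ from the junction. Reversing $x$ does not affect any of our
differential equations.

The curvature vector of a curve is
$\boldsymbol\kappa=(\gamma_{xx}/|\gamma_x|^2)^\perp$, where $\perp$ denotes the normal
component. Hence the law $\gamma_t^\perp=\boldsymbol\kappa$ means that
\begin{equation}\label{mcf}
\gamma^i_t-\frac{\gamma^i_{xx}}{|\gamma^i_x|^2}\quad\text{is parallel to }\gamma^i_x
\quad\text{almost everywhere, for every }i\,.
\end{equation}

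\begin{defn}[Solutions]\label{sol}
A family $(\Net(t))_{t\in[0,T]}$ of regular networks with fixed endpoints is a
\emph{solution to the motion by curvature} if $[0,T]$ is a finite union of compact
intervals on each of which the family has a parametrisation of class
$W^1_p(L_p)\cap L_p(W^2_p)$ satisfying~\eqref{mcf}. A family defined on $[0,T_{\max})$ is
a \emph{maximal solution} if it is a solution on $[0,T]$ for all $T<T_{\max}$ and does not
extend to a solution on any $[0,T]$ with $T\ge T_{\max}$.
\end{defn}

\begin{rem}
As in the proofs of~\cite{GMP}, the speed does not vanish up to and including the initial
and final times, and geometric uniqueness means uniqueness up to reparametrisation.
Unlike~\cite{GMP} we do not require the time intervals to overlap. This can only enlarge
the class in which uniqueness is proved, while the solution in Theorem~\ref{main} is
given by a single parametrisation.
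\end{rem}

We call a network \emph{$\Lambda$--bounded} if its lengths $\ell^i$ and its arclength
parametrisation $\sigma$ satisfy
\[
\Lambda^{-1}\le\ell^i\le\Lambda\,,\qquad[\sigma^i_x]\le\Lambda\,.
\]

\begin{lem}\label{arc}
If a curve $\eta\in X$ has nowhere vanishing derivative, then its arclength function $s$
and $\sigma=\eta\circ s^{-1}$ belong to $X$. The networks of a solution on $[0,T]$ are
$\Lambda$--bounded with a common~$\Lambda$.
\end{lem}

\begin{proof}
Both $s'=|\eta'|$ and $\sigma'\circ s=\eta'/|\eta'|$ are Lipschitz functions of $\eta'$,
and $s$ is bi-Lipschitz. Thus $[s']+[\sigma']\le C[\eta']$, where $C$ depends only on $p$
and on positive upper and lower bounds for $|\eta'|$. Along a solution these bounds and
$[\eta']$ are uniformly controlled, by~\eqref{emb}.
\end{proof}

\begin{defn}[Special Flow]
A \emph{solution of the Special Flow} is a parametrisation $\gamma\in\E_T$ of a family of
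regular networks with fixed endpoints such that
\begin{equation}\label{special}
\gamma^i_t=\frac{\gamma^i_{xx}}{|\gamma^i_x|^2}
\quad\text{almost everywhere, for every }i\,.
\end{equation}
\end{defn}

Clearly such a $\gamma$ describes a solution to the motion by curvature.

\section{Local Existence and Uniqueness of the Motion by Curvature}\label{sec:ex}

In this section $\sigma$ is the arclength parametrisation of a $\Lambda$--bounded regular
network $\Net_0$. The constants $C,\delta,r$ depend only on $n$, $p$, the graph and
$\Lambda$. After a translation $\Net_0$ passes through the origin, so that
$\|\sigma\|_X\le C$.

\subsection{The Fermat point as an unknown}

Let $\Omega\subset\R^{2n}$ be the set of pairs $(z_2,z_3)$ for which, with $z_1:=0$, there
is a point $z\notin\{z_1,z_2,z_3\}$ such that
\begin{equation}\label{fermat}
\sum_{i=1}^3\frac{z_i-z}{|z_i-z|}=0\,.
\end{equation}

\begin{lem}[The Fermat point]\label{F}
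The set $\Omega$ is an open cone, the point $z=:F(z_2,z_3)$ is unique, and
$F:\Omega\to\R^n$ is smooth and positively homogeneous of degree one. For nonzero
$v^1,v^2,v^3\in\R^n$,
\begin{equation}\label{key}
\sum_{i=1}^3\frac{v^i}{|v^i|}=0\quad\Longleftrightarrow\quad
(v^2-v^1,v^3-v^1)\in\Omega\ \text{ and }\ v^1+F(v^2-v^1,v^3-v^1)=0\,.
\end{equation}
\end{lem}

\begin{proof}
Equation~\eqref{fermat} says that $z$ is a critical point of the convex function
$\sum_i|z-z_i|$. The Hessian at $z$ is $\sum_i(\mathrm{Id}-e_i\otimes e_i)/|z-z_i|$, where
the $e_i$ are the unit vectors in~\eqref{fermat}. It is positive definite, because three
unit vectors with sum zero are not parallel. So $z$ is the only critical point, and the
implicit function theorem shows that $\Omega$ is open and $F$ is smooth. Homogeneity is
clear, and~\eqref{key} is the definition with $z=-v^1$.
\end{proof}

We put $F(0):=0$. By homogeneity, $DF(q)q=F(q)$ and $D^2F(q)[q,\cdot\,]=0$ for
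$q\in\Omega$.

The pairs $(e_2-e_1,e_3-e_1)$ formed from unit vectors with sum zero make up a compact
subset of $\Omega$. Fix $\rho=\rho(n)>0$ such that its closed $2\rho$--neighbourhood lies in
$\Omega$. At a given junction let $d_0:=(\sigma^2-\sigma^1,\sigma^3-\sigma^1)$, and let
$Q\subset\Omega$ be the closed ball with centre $d_0'(0)$ and radius $2\rho$. Each derivative
of $F$ is bounded on $Q$ independently of $\sigma$. By~\eqref{emb} there is
$\delta\in(0,\frac1{4\Lambda})$ such that, at every junction,
\[
|d_0'(x)-d_0'(0)|\le\rho\qquad\text{for }x\in[0,\delta]\,.
\]

To a function $d\in C^1([0,\delta];\R^{2n})$ with $d(0)=0$ we associate the continuous
function
\[
q(x):=\frac{d(x)}{x}=\int_0^1d_x(\theta x)\dd\theta\,.
\]
It depends linearly on $d$ and satisfies
\begin{equation}\label{hardy}
xq_x=d_x-q\,,\qquad\|q\|_\infty\le\|d_x\|_\infty\,,\qquad[q]\le[d_x]\,,\qquad
\|q_x\|_{L_p}\le\|d_{xx}\|_{L_p}\,.
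\end{equation}
The last estimate is a form of Hardy's inequality. The last two follow by taking
norms under the integral, since $[d_x(\theta\,\cdot)]\le\theta^{1-3/p}[d_x]$ and
$\|\theta\, d_{xx}(\theta\,\cdot)\|_{L_p}\le\theta^{1-1/p}\|d_{xx}\|_{L_p}$.

\begin{lem}[Composition with $F$]\label{comp}
Let $d\in C^1([0,\delta];\R^{2n})$ with $d(0)=0$, and let $d_x$ take values in $Q$. Then
$q$ takes values in $Q$, and $g:=F(d)=xF(q)$ is of class $C^1$ with
\begin{equation}\label{gx}
g_x=DF(q)d_x\,,\qquad g_x(0)=F(d_x(0))\,.
\end{equation}
If $d\in X$, then $\|g\|_X\le C\|d\|_X$. If $d\in\E_T$ satisfies the hypotheses at every
time, then $g\in\E_T$ and
\begin{equation}\label{gxx}
g_t=DF(q)d_t\,,\qquad g_{xx}=DF(q)d_{xx}+xD^2F(q)[q_x,q_x]\,.
\end{equation}
\end{lem}

\begin{proof}
As $Q$ is convex, it contains the values of $q$. For $x>0$ we have
$g_x=DF(d)d_x=DF(q)d_x$. This extends continuously to $x=0$, where $q=d_x$, and
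\eqref{gx} follows. It gives $|g_x|\le C|d_x|$ and $[g_x]\le C([q]+[d_x])\le C[d_x]$.

For $x>0$ the chain rule also gives the formula for $g_t$ and
$g_{xx}=DF(q)d_{xx}+D^2F(q)[q_x,d_x]$. Both functions are in $L_p$ by~\eqref{hardy}, so
$g\in\E_T$. To get~\eqref{gxx}, insert $d_x=q+xq_x$ and use $D^2F(q)[q,\cdot\,]=0$.
\end{proof}

Choose smooth cut-off functions $\chi$ and $\zeta$ on $[0,\infty)$, depending only on
$\delta$, with supports in $[0,\delta)$ and $[0,2\delta)$, such that $\chi=1$ near $0$ and
$\zeta=1$ on $[0,\delta]$. Let $\gamma$ be a parametrisation, defined on the same intervals
as $\sigma$, such that at each junction $d:=(\gamma^2-\gamma^1,\gamma^3-\gamma^1)$ satisfies
the hypotheses of Lemma~\ref{comp}. We define the \emph{new unknown} $u$ by
\begin{equation}\label{Phi}
u^1:=\gamma^1+\chi F(d)\,,\qquad u^2:=\gamma^2-\zeta\gamma^1\,,\qquad
u^3:=\gamma^3-\zeta\gamma^1
\end{equation}
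for $x\in[0,2\delta]$ at each junction, and by $u:=\gamma$ elsewhere. These zones are
disjoint because $4\delta<\ell^i$. Since $d=(u^2,u^3)$ on $[0,\delta]$, the inverse
$\gamma=\Psi(u)$ is explicit:
\begin{equation}\label{Psi}
\gamma^1=u^1-\chi F(u^2,u^3)\,,\qquad\gamma^2=u^2+\zeta\gamma^1\,,\qquad
\gamma^3=u^3+\zeta\gamma^1\,.
\end{equation}
By~\eqref{gx} we have $u^1_x(0)=\gamma^1_x(0)+F(d_x(0))$. So by~\eqref{key}, $\gamma$
describes a regular network with the endpoints of $\Net_0$ if and only if
\begin{equation}\label{bc}
u^1_x=0\,,\quad u^2=u^3=0\quad\text{at each junction}\,,\qquad
u=\sigma\quad\text{at each endpoint}\,.
\end{equation}
Thus at each end of each edge every component of $u$ carries one of the two conditions of
Theorem~\ref{heat}. The function $u_0$ corresponding to $\sigma$ satisfies~\eqref{bc}, and
$\|u_0\|_X\le C$ by Lemma~\ref{comp}.

It remains to rewrite~\eqref{special} on the convex set
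\[
\U:=\{u\in C^1: u\text{ satisfies \eqref{bc} and }\|u-u_0\|_{C^1}<r\}\,.
\]
Smoothness of maps will refer to the affine subspaces defined by~\eqref{bc}.

\begin{prop}[The equation for the new unknown]\label{transform}
There are $r>0$ and a map $N:\U\cap W^2_p\to L_p$ with the following properties.
\begin{itemize}
\item[(i)] If $u\in\E_T$ takes values in $\U$, then $\Psi(u)$ is a solution of the Special
Flow if and only if $u_t=u_{xx}+N(u)$. Every solution of the Special Flow with initial datum
$\sigma$ is of this form for a short time.
\item[(ii)] The map $\Psi:\U\to C^1$ is smooth, and so is $u\mapsto N(u)$ as a map from
$\{u\in\E_T:u(t)\in\U\text{ for all }t\in[0,T]\}$ to $L_p((0,T);L_p)$.
\item[(iii)] For $u,v\in\U\cap W^2_p$ we have $\|N(u)\|_{L_p}\le C(1+\|u_{xx}\|_{L_p})$ and
\begin{align*}
\|N(u)-N(v)\|_{L_p}\le{}& C\|u-u_0\|_{C^1}\|u_{xx}-v_{xx}\|_{L_p}\\
&+C\big(1+\|u_{xx}\|_{L_p}+\|v_{xx}\|_{L_p}\big)\|u-v\|_{C^1}\,.
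\end{align*}
\end{itemize}
\end{prop}

\begin{proof}
Write $Ju:=(u,u_x,q)$, where $q$ is associated to $d=(u^2,u^3)$ and is present only within
distance $\delta$ of a junction. The map $J$ is linear and $\|Ju\|_\infty\le C\|u\|_{C^1}$.
For small $r$ and $u\in\U$ we have $|d_x-d_0'|\le\rho$ on $[0,\delta]$, so Lemma~\ref{comp}
applies and $\gamma=\Psi(u)$ is defined. By~\eqref{gx} and~\eqref{Psi}, $\gamma$ and
$\gamma_x$ are smooth functions of $(x,Ju)$. In particular $\|\gamma-\sigma\|_{C^1}\le Cr$,
and we decrease $r$ so that $|\gamma^i_x|\ge\frac12$.

(i) By Lemma~\ref{comp}, $\gamma\in\E_T$. Differentiating~\eqref{Psi} and
using~\eqref{gxx}, we find near a junction
\[
\gamma_t=Mu_t\,,\qquad\gamma_{xx}=Mu_{xx}+xG_0[q_x,q_x]+B_0\,.
\]
Here each of the three entries of $G_0$ is $-\chi D^2F(q)$, the term $B_0$ collects the
terms in which a cut-off function is differentiated, and
\[
Mv=(w,\,v^2+\zeta w,\,v^3+\zeta w)\qquad\text{with}\quad w=v^1-\chi DF(q)(v^2,v^3)\,.
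\]
The matrix $M$ is a product of two shears, so $\det M=1$. Away from the junctions
$M=\mathrm{Id}$, $G_0=0$ and $B_0=0$. Let $a$ be the diagonal matrix that multiplies the
$i$-th curve by $|\gamma^i_x|^{-2}$. Then $\gamma_t=a\gamma_{xx}$ is equivalent to
\begin{equation}\label{N}
u_t-u_{xx}=N(u):=Au_{xx}+xG[q_x,q_x]+B\,,
\end{equation}
where $A:=M^{-1}(a-\mathrm{Id})M$, $G:=M^{-1}aG_0$ and $B:=M^{-1}aB_0$ are smooth functions
of $(x,Ju)$.

Now let $\gamma$ be any solution of the Special Flow with $\gamma(0)=\sigma$.
By~\eqref{emb}, $d_x$ takes values in $Q$ on $[0,\delta]$ for a short time.
Then~\eqref{Phi} defines a function $u$ of class $\E$ satisfying~\eqref{bc} and $u(0)=u_0$.
Again by~\eqref{emb}, it stays in $\U$ for a short time.

(ii) Composition with a smooth function is a smooth operation on continuous functions on a
compact set. This gives the claim for $\Psi$. It also gives the claim for $N$, because
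$xG[q_x,q_x]=G[d_x-q,q_x]$, so that $N(u)$ is affine in $(u_{xx},q_x)$ with coefficients
that are smooth functions of $(x,Ju)$, and $u\mapsto(u_{xx},q_x)$ is bounded and linear into
$L_p$ by~\eqref{hardy}.

(iii) For $u\in\U$, the functions $A,G,B$ and their first derivatives are bounded by $C$ at
$(x,Ju)$. As $\U$ is convex, they change by at most $C\|u-v\|_{C^1}$ when $u$ is replaced
by $v$. Moreover $A$ vanishes for $u=u_0$ because $|\sigma^i_x|=1$, and thus
$|A|\le C\|u-u_0\|_{C^1}$. This settles the terms $Au_{xx}$ and $B$.

For the middle term of~\eqref{N}, mark the quantities belonging to $v$ with a tilde. The
identity in~\eqref{hardy} gives $x|q_x|\le C$ and $x|q_x-\tilde q_x|\le C\|u-v\|_{C^1}$.
Hence $|xG[q_x,q_x]|\le C|q_x|$ and
\begin{align*}
\big|xG[q_x,q_x]-x\tilde G[\tilde q_x,\tilde q_x]\big|
&\le|G-\tilde G|\,x|q_x|^2+|\tilde G|\,x|q_x-\tilde q_x|\,(|q_x|+|\tilde q_x|)\\
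&\le C\|u-v\|_{C^1}(|q_x|+|\tilde q_x|)\,.
\end{align*}
The last inequality in~\eqref{hardy} completes the proof.
\end{proof}

\subsection{Existence and uniqueness for the Special Flow}

\begin{thm}\label{exspecial}
There is a time $T>0$, depending only on $n$, $p$, the graph and $\Lambda$, such that the
Special Flow has a solution $\gamma\in\E_T$ with $\gamma(0)=\sigma$. Any other solution with
this initial datum agrees with $\gamma$ for a short time.
\end{thm}

Let $\mathbb E_S$ be the closed affine subspace of those $u\in\E_S$ that satisfy~\eqref{bc}
and $u(0)=u_0$. With Section~\ref{sec:smooth} in mind we insert a parameter $\lambda$ and
consider the problem
\begin{equation}\label{lambda}
u_t=\lambda\big(u_{xx}+N(u)\big)\,,\qquad u\in\mathbb E_S\,.
\end{equation}

\begin{prop}\label{fixed}
There are $R,\varepsilon,T>0$, depending only on $n$, $p$, the graph and $\Lambda$, such that
for $|\lambda-1|<\varepsilon$ and $S\in(0,T]$ problem~\eqref{lambda} has exactly one solution
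$u_\lambda$ with $\tn{u_\lambda}_S\le2R$. It satisfies $\tn{u_\lambda}_S\le R$, and
$\lambda\mapsto u_\lambda\in\E_S$ is smooth.
\end{prop}

\begin{proof}
Let $R\ge1$ and $S\le1$ be such that $2RS^\beta<r$, and let $u,v\in\mathbb E_S$ have norm at
most $2R$. By the definition of the norm,
\[
\|u(t)-u_0\|_{C^1}\le2RS^\beta\,,\qquad\|u(t)-v(t)\|_{C^1}\le S^\beta\tn{u-v}_S\,.
\]
So $u$, and likewise $v$, takes values in $\U$. Integrating
Proposition~\ref{transform}\,(iii) in time yields
\begin{equation}\label{small}
\|N(u)-N(v)\|_{L_p((0,S);L_p)}\le CRS^\beta\tn{u-v}_S\,.
\end{equation}
For $|\lambda-1|\le\frac12$ let $K_\lambda u\in\mathbb E_S$ be the solution $w$ of
\[
w_t-w_{xx}=(\lambda-1)u_{xx}+\lambda N(u)\,,
\]
obtained by applying Theorem~\ref{heat} to each component. The fixed points of $K_\lambda$
are the solutions of~\eqref{lambda}. By~\eqref{small}, on $\{\tn{u}_S\le2R\}$ the map
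$K_\lambda$ has Lipschitz constant at most $C(|\lambda-1|+RS^\beta)$.

Let $\bar u\in\mathbb E_1$ solve $\bar u_t=\bar u_{xx}$. Then $\tn{\bar u}_S\le C$, and
$\tn{K_\lambda\bar u}_S\le C$ whenever $\bar u$ takes values in $\U$ on $[0,S]$. These bounds
do not involve $R$, and we fix $R$ so that both are at most $R/4$. Next we fix
$\varepsilon\le\frac12$ and $T\le1$ so that $2RT^\beta<r$ and the Lipschitz constant is at
most $\frac12$. For $\tn{u}_S\le R$ we get
\[
\tn{K_\lambda u}_S\le\tn{K_\lambda\bar u}_S+\tfrac12\tn{u-\bar u}_S\le\tfrac78R\,.
\]
Hence $K_\lambda$ has a fixed point of norm at most $R$, and no other of norm at most $2R$.
The map $(\lambda,u)\mapsto K_\lambda u$ is smooth by Proposition~\ref{transform}\,(ii), and
its derivative in $u$ has norm at most $\frac12$. By the implicit function theorem
$u_\lambda$ is smooth in $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exspecial}]
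Take $\gamma:=\Psi(u_1)$ with $S=T$. By Proposition~\ref{transform}\,(i) this is a solution,
and any other one is, for a short time, of the form $\Psi(v)$ with $v$
solving~\eqref{lambda} for $\lambda=1$. The norms $\tn{u_1}_S$ and $\tn{v}_S$ are at most some
$R'\ge1$ for all small $S$. Theorem~\ref{heat} and~\eqref{small} give
$\tn{u_1-v}_S\le CR'S^\beta\tn{u_1-v}_S$, so $u_1=v$ on $[0,S]$ if $S$ is small.
\end{proof}

\subsection{Geometric uniqueness}

\begin{lem}[Reparametrisations]\label{repar}
Let $\eta\in\E_S$ be a family of curves on $[0,\ell']$ with $\eta_y\neq0$. Let $\xi\in\E_S$
be real-valued with $\xi_y>0$, $\xi(t,0)=0$ and $\xi(t,\ell')=\ell$. Define $\gamma$ by
$\gamma(t,\xi(t,y))=\eta(t,y)$. Then $\gamma\in\E_S$ and, with the derivatives of $\gamma$
evaluated at $(t,\xi(t,y))$,
\begin{equation}\label{gauge}
\eta_t-\frac{\eta_{yy}}{|\eta_y|^2}=\gamma_t-\frac{\gamma_{xx}}{|\gamma_x|^2}
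+\Big(\xi_t-\frac{\xi_{yy}}{|\eta_y|^2}\Big)\gamma_x\,.
\end{equation}
In particular $\gamma$ satisfies~\eqref{mcf} if and only if $\eta$ does.
\end{lem}

\begin{proof}
The functions $\eta_y$, $\xi_y$ and $1/\xi_y$ are continuous on the closed rectangle. In
particular the substitution $x=\xi(t,y)$ preserves $L_p$. At fixed time the chain rule gives
$\eta_y=\gamma_x\xi_y$ and $\eta_{yy}=\gamma_{xx}\xi_y^2+\gamma_x\xi_{yy}$, so $\gamma_x$ is
bounded and $\gamma_{xx}\in L_p$. For a test function $\varphi(t,x)$ let
$\psi(t,y):=\varphi(t,\xi(t,y))$. Then
\[
\iint\gamma\varphi_t\dd x\dd t=\iint\eta\,(\psi_t\xi_y-\psi_y\xi_t)\dd y\dd t
=-\iint\psi\,(\eta_t\xi_y-\eta_y\xi_t)\dd y\dd t\,.
\]
The second equality is the identity $\iint(h_t\xi_y-h_y\xi_t)=0$ for $h=\eta\psi$, which
holds for test functions $h$ and hence for all $h\in W^1_2$ with compact support. Therefore
$\gamma_t=\eta_t-\gamma_x\xi_t\in L_p$, and~\eqref{gauge} follows.
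\end{proof}

\begin{thm}[Local uniqueness]\label{unique}
Every solution to the motion by curvature with initial datum $\Net_0$ agrees, for a short
time, with the one given by Theorem~\ref{exspecial}.
\end{thm}

\begin{proof}
Let $\eta\in\E_S$ parametrise the solution near $t=0$. We reparametrise each curve twice,
decreasing $S$ when necessary. This changes neither the networks nor the boundary conditions.

First let $\xi\in\E_S$ solve the heat equation with constant boundary values, starting from
the arclength function of $\eta(0)$. The latter lies in $X$ by Lemma~\ref{arc}, and $\xi_y>0$
for a short time by~\eqref{emb}. By Lemma~\ref{repar} we may thus assume that
$\eta(0)=\sigma$.

Now $a:=|\eta_y|^{-2}$ is continuous with $a(0,\cdot)=1$, and by~\eqref{mcf} we have
$\eta_t-a\eta_{yy}=b\,\eta_y$ for a scalar function $b\in L_p$. Consider the linear problem
\[
\xi_t-\xi_{yy}=(a-1)\xi_{yy}+b\,\xi_y\,,\qquad
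\xi(0,y)=y\,,\quad\xi(t,0)=0\,,\quad\xi(t,\ell)=\ell\,.
\]
On $(0,S)\times(0,\ell)$ the right-hand side has $L_p$--norm at most
$(\|a-1\|_\infty+\|b\|_{L_p})\tn{\xi}_S$, and the factor in brackets tends to zero with $S$.
For small $S$, Theorem~\ref{heat} and the contraction principle give a solution
$\xi\in\E_S$, and again $\xi_y>0$ for a short time. For this $\xi$ the left-hand side
of~\eqref{gauge} and its last term both equal $b\,\eta_y$. Hence the reparametrised family
solves the Special Flow with initial datum $\sigma$, and Theorem~\ref{exspecial} applies.
\end{proof}

\section{Smoothness for Positive Times}\label{sec:smooth}

\begin{thm}[Smoothness of the Special Flow]\label{smooth}
The curves $\gamma^i$ of Theorem~\ref{exspecial} are smooth on $(0,T)\times[0,\ell^i]$.
\end{thm}

\begin{proof}
Write $\gamma=\Psi(u)$ with $\tn{u}_T\le R$, and fix $S\in(0,T)$. For $\lambda$ close to $1$
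the function $t\mapsto u(\lambda t)$ solves~\eqref{lambda} on $[0,S]$ and has norm at most
$2R$, so it equals $u_\lambda$. By Proposition~\ref{fixed} the map
$\lambda\mapsto u(\lambda S)=u_\lambda(S)$ is smooth with values in $C^1$. As $S$ is
arbitrary and $\Psi$ is smooth, $\gamma\in C^\infty((0,T);C^1)$.

Suppose that $\gamma\in C^\infty((0,T);C^k)$ for some $k\ge1$. Then
$\gamma^i_{xx}=|\gamma^i_x|^2\gamma^i_t$ belongs to $C^\infty((0,T);C^{k-1})$, and so
$\gamma\in C^\infty((0,T);C^{k+1})$. The claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{arc}, Section~\ref{sec:ex} applies to $\Net_0$ and to every network occurring
in a solution.

\emph{Uniqueness.} Consider two solutions on $[0,T]$ starting from $\Net_0$.
By~\eqref{emb} their constant speed parametrisations are continuous in time, so there is a
largest $t_*\in[0,T]$ such that they agree on $[0,t_*]$. Theorem~\ref{unique}, applied at
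time $t_*$, excludes $t_*<T$.

\emph{Existence.} Let $T_{\max}$ be the supremum of the times $T$ for which there is a
solution on $[0,T]$. It is positive by Theorem~\ref{exspecial}, and by uniqueness these
solutions fit together to a family on $[0,T_{\max})$. Any solution on a compact interval can
be prolonged by Theorem~\ref{exspecial}. Hence there is none on $[0,T]$ with $T\ge T_{\max}$,
and the family is maximal. By uniqueness it is the only maximal solution.

\emph{Smoothness.} Let $t_0\in(0,T_{\max})$. The networks $\Net(t)$ with $t\le t_0$ are
$\Lambda$--bounded with a common $\Lambda$. Let $T$ be the corresponding time in
Theorem~\ref{exspecial}, and choose $t_1\in[0,t_0)$ with $t_0-t_1<T$. By uniqueness, near
$t_0$ the solution is parametrised by the Special Flow starting from $\Net(t_1)$, which is
smooth there by Theorem~\ref{smooth}. The normalised arclength function of each curve is then
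smooth with positive $x$--derivative, so its inverse in $x$ is smooth in both variables. Thus
the constant speed parametrisation $c$ is smooth on $(0,T_{\max})\times[0,1]$. It
satisfies~\eqref{mcf} by Lemma~\ref{repar}.

\emph{A single parametrisation.} Let $\gamma\in\E_{T_0}$ be the Special Flow starting from
$\Net_0$, with the intervals rescaled linearly to $[0,1]$. On each edge
$\gamma(t,x)=c(t,\xi(t,x))$, where $\xi_x>0$ and $\xi$ is smooth for $0<t<T_0$. Take a smooth
function $\omega:[0,\infty)\to[0,1]$ with support in $[0,T_0)$ and $\omega=1$ near $0$. The
parametrisation
\[
(t,x)\mapsto c\big(t,\,\omega(t)\xi(t,x)+(1-\omega(t))x\big)
\]
equals $\gamma$ near $t=0$, is smooth for $t>0$ and satisfies~\eqref{mcf}. It therefore
belongs to $\E_T$ for every $T<T_{\max}$.
\end{proof}

\section{Long Time Behaviour}\label{sec:long}

\begin{proof}[Proof of Theorem~\ref{long}]
Suppose that near $T_{\max}<\infty$ the lengths are bounded away from zero and the curvature
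is bounded in $L_2$. For $t>0$ the total length has derivative
$-\int|\boldsymbol\kappa|^2\dd s\le0$, since the boundary terms vanish by~\eqref{junction}
and because the endpoints are fixed. So the lengths are also bounded above. The unit tangents,
as functions of arclength, are then bounded in $W^1_2\hookrightarrow W^{1/2}_4$. Hence for the
exponent $p=4$ the networks $\Net(t)$ with $t$ near $T_{\max}$ are $\Lambda$--bounded with a
common $\Lambda$.

Let $T$ be the corresponding existence time, and start the Special Flow from such a network
$\Net(t_1)$ with $t_1>0$ and $T_{\max}-t_1<T$. The given solution is smooth on
$[t_1,T_{\max})$, so by uniqueness for the exponent $4$ the two evolutions agree there. By
Theorem~\ref{smooth} the new one is smooth in a neighbourhood of $T_{\max}$. It thus extends
the given solution for the original exponent, which contradicts maximality.
\end{proof}

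\end{document}
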